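\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath,enumitem}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cof}{cof}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\GCH}{\mathsf{GCH}}
\newcommand{\SCH}{\mathsf{SCH}}
\newcommand{\ADS}{\mathsf{ADS}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\cc}{\mathfrak{c}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\title{Large gaps in Hedetniemi's conjecture for infinite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

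\begin{abstract}
Hajnal found two $\aleph_1$-chromatic graphs whose product is countably chromatic.
We show that $\aleph_1$ can be replaced by $2^{\aleph_0}$ if there is an $\omega$-Erd\H{o}s cardinal, if the singular cardinal hypothesis fails, or if weak square holds at some cardinal of countable cofinality above the continuum.
\end{abstract}

\maketitle

\section{Introduction}

How much easier to color can a product of two graphs be than its factors?
A coloring of $G$ or of $H$ induces one of the categorical product $G\times H$, so $\chi(G\times H)\leq\min\{\chi(G),\chi(H)\}$.
Hedetniemi conjectured that equality holds for finite graphs \cite{Hed66}.
This was refuted by Shitov \cite{Shi19}.
For infinite graphs, Hajnal had shown much earlier that for every infinite cardinal $\kappa$, two graphs of chromatic number $\kappa^+$ can have a product of chromatic number $\kappa$ \cite{Haj85}.
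His theorem leaves the problem whether a larger gap must occur.
In other words, can the inequality
\begin{equation}\label{gap one}
\min\{\chi(G),\chi(H)\}\leq \chi(G\times H)^+ \tag{$*$}
\end{equation}
hold for all graphs $G$ and $H$ of infinite chromatic number?

Larger gaps are known to be consistent.
Soukup forced two $\aleph_2$-chromatic graphs with a countably chromatic product \cite{Sou88}.
Rinot obtained such graphs of any successor chromatic number from a combination of square and diamond that holds in the constructible universe \cite{Rin17}.
In the other direction, Jirattikansakul, Oren and Rinot used a supercompact cardinal to build a model in which, for every singular $\lambda$, any two graphs of size at most $\lambda^+$ and chromatic number at least $\lambda$ have a product of chromatic number at least $\lambda$ \cite{JOR}.
They interpret this as showing that Hajnal's example is best possible in $\ZFC$.
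Their theorem restricts the size of the graphs and concerns singular thresholds, so it does not yield \eqref{gap one}.

We show that a weak large cardinal hypothesis outright implies a gap as large as the continuum, whatever the value of the continuum may be.

\begin{theorem}[see Theorem \ref{erdos theorem}]\label{intro erdos}
Suppose that there is an $\omega$-Erd\H{o}s cardinal.
Then there are triangle-free graphs $G$ and $H$ with $\chi(G)=\chi(H)=2^{\aleph_0}$ such that $G\times H$ is countably chromatic.
\end{theorem}

The proof is in Section \ref{section erdos} and uses no square or guessing principle.
It applies to any infinite number $\kappa$ of colors, with $\kappa^{\aleph_0}$ in place of $2^{\aleph_0}$.

The construction behind this theorem is described in Section \ref{section construction}.
It also works under hypotheses that are typical of the absence of large cardinals, such as Jensen's weak square $\square^*_\lambda$.

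\begin{theorem}[see Corollary \ref{weak square corollary}]\label{intro weak square}
Suppose that $\kappa$ is an infinite cardinal with $2^{<\kappa}=\kappa$ and $\square^*_\lambda$ holds for some $\lambda>2^\kappa$ with $\cof(\lambda)=\cof(\kappa)$.
Then there are graphs $G$ and $H$ with $\chi(G)=\chi(H)=2^\kappa$ and $\chi(G\times H)\leq\kappa$.
\end{theorem}

This is shown in Section \ref{section ads}.
Weak square is much weaker than the principle used in \cite{Rin17}.
For instance, it holds at every singular cardinal in the model of \cite{JOR}.
In the same section we derive a pair of $2^{\aleph_0}$-chromatic graphs with a countably chromatic product from the failure of the singular cardinal hypothesis $\SCH$.

Thus \eqref{gap one} implies $\CH$ if there is an $\omega$-Erd\H{o}s cardinal, and it implies $\GCH$ if weak square holds at all singular cardinals.
This is a partial solution of the problem.
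We do not refute \eqref{gap one} in $\ZFC$ alone, and our gaps do not exceed Hajnal's when $\GCH$ holds.

\section{Preliminaries}

A \emph{graph} is a symmetric irreflexive relation on a set.
Vertices $(x,y)$ and $(x',y')$ of $G\times H$ are adjacent if $x,x'$ are adjacent in $G$ and $y,y'$ are adjacent in $H$.
A \emph{partial $\mu$-coloring} of a graph is a function from a set of vertices to $\mu$ that takes distinct values on adjacent vertices.
We freely replace $\mu$ by any set of size at most $\mu$.
Write $\cc=2^{\aleph_0}$.

For distinct sequences $a,b$ of the same length, let $\Delta(a,b)$ be the least $\xi$ with $a(\xi)\neq b(\xi)$, and let
\[
d(a,b)=\bigl(\Delta(a,b),\,a(\Delta(a,b))\bigr).
\]
It is immediate from the definition that
\begin{equation}\label{first difference}
d(a,b)\neq d(b,b')\quad\text{whenever } a\neq b \text{ and } b\neq b'.
\end{equation}
This is the usual device for coloring shift graphs and arc graphs with logarithmically many colors \cite{EH68,PR81}.

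For the rest of this section and the next one, fix an infinite cardinal $\kappa$ and an infinite regular cardinal $\nu\leq\kappa$.

\begin{definition}
A \emph{system} consists of a wellordered set $(W,\prec)$ and a sequence $(R_i\mid i<\nu)$ of graphs on $W$ with $R_j\subseteq R_i$ for all $i\leq j<\nu$.
\begin{enumerate}[label={\upshape(\alph*)}]
\item
A \emph{solution} is a sequence $S=(S_i\mid i<\nu)$ such that $S_i$ is a partial $\kappa$-coloring of $R_i$ for each $i<\nu$.
It \emph{covers} the elements of $\bigcup_{i<\nu}\dom(S_i)$.
\item
A pair $(w,S)$ is \emph{admissible} if $w\in W$ and $S$ is a solution that covers every $v\prec w$.
\end{enumerate}
\end{definition}

If $(w,S)$ is admissible, then $S$ need not cover $w$ itself.
The next definition asks whether $w$ can nevertheless be colored from an initial segment of $S$, with more colors allowed.

\begin{definition}
Fix a system and a cardinal $\mu\geq\kappa$.
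\begin{enumerate}[label={\upshape(\alph*)}]
\item
A \emph{$\mu$-predictor} is a function $D$ that assigns a partial $\mu$-coloring $D(\sigma)$ of $R_i$ to every sequence $\sigma=(S_j\mid j\leq i)$, where $i<\nu$ and each $S_j$ is a partial $\kappa$-coloring of $R_j$.
\item
$D$ \emph{catches} $(w,S)$ if $w\in\dom(D(S\res(i+1)))$ for some $i<\nu$.
\item
A set $A\subseteq W$ is \emph{$\mu$-small} if some $\mu$-predictor catches all admissible pairs $(w,S)$ with $w\in A$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{splitting}
Suppose that $W$ is not $\mu$-small and there is no measurable cardinal $\delta$ with $\mu<\delta\leq|W|$.
Then $W$ has two disjoint subsets that are not $\mu$-small.
\end{lemma}
\begin{proof}
Subsets of $\mu$-small sets are $\mu$-small.
Singletons are $\mu$-small, since each $R_i$ is irreflexive.
Suppose that $D_\xi$ witnesses that $A_\xi$ is $\mu$-small for each $\xi<\mu$.
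For $w\in\bigcup_{\xi<\mu}\dom(D_\xi(\sigma))$, let $D(\sigma)(w)=(\xi,D_\xi(\sigma)(w))$, where $\xi$ is least with $w\in\dom(D_\xi(\sigma))$.
Then $D$ witnesses that $\bigcup_{\xi<\mu}A_\xi$ is $\mu$-small.

So the $\mu$-small sets form a proper $\mu^+$-complete ideal that contains all singletons.
If the lemma fails, then its dual is a nonprincipal $\mu^+$-complete ultrafilter on $W$.
The completeness of this ultrafilter is a measurable cardinal $\delta$ with $\mu<\delta\leq|W|$.
\end{proof}

\section{A pair of graphs}\label{section construction}

In Hajnal's example \cite{Haj85}, and in Rinot's \cite{Rin17}, each vertex carries a coloring of an initial part of the other graph, and adjacent vertices carry compatible colorings.
We borrow this idea, but ask for less compatibility.
Each edge will have a level, and the solutions at its two ends have to agree only up to this level.
Edges of low level are dealt with by an additional coordinate that ranges over the branches of a tree.

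Fix a system.
Call $B\subseteq{}^\nu\kappa$ \emph{narrow} if $|\{r\res i\mid r\in B\}|\leq\kappa$ for all $i<\nu$, and fix an infinite narrow set $B$.

\begin{definition}
For $A\subseteq W$, the vertices of the graph $G_A$ are the triples $(w,S,r)$ such that $w\in A$, $(w,S)$ is admissible and $r\in B$.
Two vertices $(w,S,r)$ and $(w',S',r')$ are adjacent if $r\neq r'$ and the following hold for $i=\Delta(r,r')$:
\begin{enumerate}[label={\upshape(\roman*)}]
\item\label{edge 1} $(w,w')\in R_i$.
\item\label{edge 2} $S\res(i+1)=S'\res(i+1)$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{product}
If $A_0,A_1\subseteq W$ are disjoint, then $\chi(G_{A_0}\times G_{A_1})\leq\kappa$.
\end{lemma}
\begin{proof}
Take vertices $x=(w,S,r)$ of $G_{A_0}$ and $y=(v,T,q)$ of $G_{A_1}$.
Then $w\neq v$.
If $w\prec v$, then $T$ covers $w$.
Let $i$ be least with $w\in\dom(T_i)$ and set
\[
c(x,y)=(0,\,i,\,T_i(w),\,r\res i,\,q\res i).
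\]
If $v\prec w$, let $i$ be least with $v\in\dom(S_i)$ and set
\[
c(x,y)=(1,\,i,\,S_i(v),\,r\res i,\,q\res i).
\]
Since $\nu\leq\kappa$ and $B$ is narrow, $c$ takes at most $\kappa$ values.

Suppose that $x'=(w',S',r')$ is adjacent to $x$, $y'=(v',T',q')$ is adjacent to $y$ and $c(x,y)=c(x',y')$.
By symmetry, we can assume that this color begins with $0$.
Let $i$ be its second entry.
Since $r\res i=r'\res i$, we have $\Delta(r,r')\geq i$.
Hence $(w,w')\in R_{\Delta(r,r')}\subseteq R_i$ by \ref{edge 1}.
Since $q\res i=q'\res i$, we have $\Delta(q,q')\geq i$.
Hence $T_i=T'_i$ by \ref{edge 2}.
Therefore $T_i(w)=T'_i(w')=T_i(w')$, which is impossible since $T_i$ is a partial coloring of $R_i$.
\end{proof}

The next lemma turns a coloring of $G_A$ with fewer than $|B|$ colors into a predictor.

\begin{lemma}\label{factor}
Suppose that $\mu\geq\kappa$, $|B|\leq\mu^+$ and $A\subseteq W$ is not $\mu$-small.
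Then $\chi(G_A)=|B|$.
\end{lemma}
\begin{proof}
The map $(w,S,r)\mapsto r$ shows that $\chi(G_A)\leq|B|$.
Suppose that $\Psi$ is a coloring of $G_A$ with $\theta<|B|$ colors.
Then $\theta\leq\mu$.

Let $P$ be the set of admissible pairs $(w,S)$ with $w\in A$.
Since $\theta<|B|$, we can choose for each $p=(w,S)\in P$ distinct $r_p,q_p\in B$ with $\Psi(w,S,r_p)=\Psi(w,S,q_p)$.
Let $i_p=\Delta(r_p,q_p)$ and
\[
t(p)=\bigl(\Psi(w,S,r_p),\ r_p\res(i_p+1),\ q_p\res(i_p+1)\bigr).
\]
The function $t$ takes at most $\theta\cdot\kappa\leq\mu$ values.

Suppose that $\sigma=(S_j\mid j\leq i)$ is as in the definition of a predictor.
Let the domain of $D(\sigma)$ be the set of all $w$ for which there is some $p=(w,S)\in P$ with $i_p=i$ and $S\res(i+1)=\sigma$.
For each such $w$, choose one such $p$ and let $D(\sigma)(w)=t(p)$.

\begin{claim*}
$D(\sigma)$ is a partial coloring of $R_i$.
\end{claim*}
\begin{proof}
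Suppose that $(w,w')\in R_i$ and $D(\sigma)(w)=D(\sigma)(w')$.
Let $p=(w,S)$ and $p'=(w',S')$ be the chosen pairs, so that $t(p)=t(p')$.
Since $q_{p'}\res(i+1)=q_p\res(i+1)$, we have $r_p\neq q_{p'}$ and $\Delta(r_p,q_{p'})=i$.
Both $S$ and $S'$ extend $\sigma$.
Hence $(w,S,r_p)$ and $(w',S',q_{p'})$ are adjacent in $G_A$.
But
\[
\Psi(w,S,r_p)=\Psi(w',S',r_{p'})=\Psi(w',S',q_{p'}),
\]
contradicting the choice of $\Psi$.
\end{proof}

Thus $D$ is a $\mu$-predictor.
It catches each $p=(w,S)\in P$, since $w\in\dom(D(S\res(i_p+1)))$.
So $A$ is $\mu$-small, contrary to our assumption.
\end{proof}

Lemmas \ref{splitting}, \ref{product} and \ref{factor} together give the following criterion.

\begin{proposition}\label{criterion}
Suppose that $\mu\geq\kappa$, $W$ is not $\mu$-small and there is no measurable cardinal $\delta$ with $\mu<\delta\leq|W|$.
Let $B\subseteq{}^\nu\kappa$ be an infinite narrow set of size at most $\mu^+$.
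Then there are $A_0,A_1\subseteq W$ with
\[
\chi(G_{A_0})=\chi(G_{A_1})=|B|\quad\text{and}\quad\chi(G_{A_0}\times G_{A_1})\leq\kappa.
\]
\end{proposition}

\section{A counterexample from an Erd\H{o}s cardinal}\label{section erdos}

Recall that $\Theta\to(\omega)^{<\omega}_\kappa$ means that for every $F\colon[\Theta]^{<\omega}\to\kappa$, there is a set $X\subseteq\Theta$ of order type $\omega$ such that $F$ is constant on $[X]^n$ for each $n<\omega$.
The \emph{$\omega$-Erd\H{o}s cardinal} is the least $\Theta$ with $\Theta\to(\omega)^{<\omega}_2$.
We use the following standard facts, for which see \cite[\S\S6--7]{Kan03}.

\begin{fact}\label{erdos facts}\
\begin{enumerate}[label={\upshape(\arabic*)}]
\item\label{erdos facts 1}
The $\omega$-Erd\H{o}s cardinal $\Theta$ is inaccessible and satisfies $\Theta\to(\omega)^{<\omega}_\kappa$ for all $\kappa<\Theta$.
\item\label{erdos facts 2}
Every measurable cardinal $\delta$ is inaccessible and $\Pi^1_1$-indescribable, and satisfies $\delta\to(\omega)^{<\omega}_\kappa$ for all $\kappa<\delta$.
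\end{enumerate}
\end{fact}

Let $\kappa$ be an infinite cardinal and suppose that $\Theta$ is least with $\Theta\to(\omega)^{<\omega}_\kappa$.
We define a system with $\nu=\omega$.
Let $W$ be the set of strictly increasing functions $w\colon\omega\to\Theta$, with an arbitrary wellorder $\prec$.
For $n<\omega$, write
\[
w\to_n w'\quad\text{if}\quad w'(k)=w(k+1)\text{ for all }k\leq n.
\]
We use the same notation for increasing sequences of length $n+2$.
Let $(w,w')\in R_n$ if $w\to_n w'$ or $w'\to_n w$.
Each $R_n$ is irreflexive, since the elements of $W$ are strictly increasing, and clearly $R_{n+1}\subseteq R_n$.

Whether $w\to_n w'$ holds depends only on $w\res(n+2)$ and $w'\res(n+2)$.
Given a partial coloring $c$ of $R_n$, we define a function $\hat c$ on $\{w\res(n+2)\mid w\in\dom(c)\}$ by letting $\hat c(a)=c(w)$ for some chosen $w\in\dom(c)$ that extends $a$.
Then
\begin{equation}\label{trace}
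\hat c(a)\neq\hat c(b)\quad\text{for all }a,b\in\dom(\hat c)\text{ with }a\to_n b.
\end{equation}

\begin{lemma}\label{no total solution}
No solution covers all of $W$.
\end{lemma}
\begin{proof}
Let $S$ be a solution.
We identify finite subsets of $\Theta$ with their increasing enumerations.
Let $F(a)=\hat S_n(a)$ if $|a|=n+2$ and $a\in\dom(\hat S_n)$.
Give all other finite sets a new color $\star$.
Let $w\in W$ enumerate a homogeneous set for $F$.

Suppose that $w\in\dom(S_n)$.
Let $a=(w(0),\dots,w(n+1))$ and $b=(w(1),\dots,w(n+2))$.
Then $F(b)=F(a)\neq\star$, so $a,b\in\dom(\hat S_n)$ and $\hat S_n(a)=\hat S_n(b)$.
Since $a\to_n b$, this contradicts \eqref{trace}.
\end{proof}

The point of this system is that one can trade an exponential in the number of colors for a single level.

\begin{lemma}\label{conversion}
For every partial $2^\kappa$-coloring $c$ of $R_n$, there is a partial $\kappa$-coloring $c'$ of $R_{n+1}$ with the same domain.
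\end{lemma}
\begin{proof}
Assume that $c$ takes values in ${}^\kappa2$.
For $w\in\dom(c)$, let
\[
a_w=(w(0),\dots,w(n+1))\quad\text{and}\quad b_w=(w(1),\dots,w(n+2)).
\]
Then $a_w\in\dom(\hat c)$ and $a_w\to_n b_w$.
By \eqref{trace}, we can define
\[
c'(w)=
\begin{cases}
d(\hat c(a_w),\hat c(b_w)) & \text{if } b_w\in\dom(\hat c),\\
\star & \text{otherwise.}
\end{cases}
\]
The values of $c'$ lie in $(\kappa\times2)\cup\{\star\}$.

Suppose that $w,w'\in\dom(c)$ and $w\to_{n+1}w'$.
Then $b_w=a_{w'}\in\dom(\hat c)$ and hence $c'(w)=d(\hat c(a_w),\hat c(a_{w'}))$.
On the other hand, $c'(w')$ equals $\star$ or $d(\hat c(a_{w'}),\hat c(b_{w'}))$.
So $c'(w)\neq c'(w')$ by \eqref{first difference}.
\end{proof}

We now defeat a given predictor by feeding its answers back into the solution.
This diagonalization is in the spirit of Kurepa's theorem on the tree of wellordered subsets of a linear order \cite{Kur56}.

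\begin{lemma}\label{erdos large}
$W$ is not $2^\kappa$-small.
\end{lemma}
\begin{proof}
Let $D$ be a $2^\kappa$-predictor.
We construct a solution $S$ by recursion.
Let $S_0=\emptyset$.
Given $S\res(n+1)$, use Lemma \ref{conversion} to find a partial $\kappa$-coloring $S_{n+1}$ of $R_{n+1}$ with
\[
\dom(S_{n+1})=\dom(D(S\res(n+1))).
\]
By Lemma \ref{no total solution}, there is a $\prec$-least $w\in W$ that is not covered by $S$.
Then $(w,S)$ is admissible.
If $D$ caught $(w,S)$, then $w$ would be in $\dom(S_{n+1})$ for some $n$, contrary to its choice.
\end{proof}

\begin{theorem}\label{erdos theorem}
Suppose that $\kappa$ is an infinite cardinal and $\Theta\to(\omega)^{<\omega}_\kappa$ for some $\Theta$.
Then there are triangle-free graphs $G$ and $H$ with $\chi(G)=\chi(H)=\kappa^{\aleph_0}$ and $\chi(G\times H)\leq\kappa$.
\end{theorem}
\begin{proof}
Take the least such $\Theta$ and the system defined above.
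Suppose that $\delta>\kappa$ is measurable.
The relation $\delta\to(\omega)^{<\omega}_\kappa$ is a $\Pi^1_1$ statement over $V_\delta$ in the parameter $\kappa$.
By Fact \ref{erdos facts}\ref{erdos facts 2}, it holds and reflects to a smaller cardinal.
Hence $\Theta<\delta$ and $|W|\leq\Theta^{\aleph_0}<\delta$.

The set $B={}^\omega\kappa$ is narrow and has size $\kappa^{\aleph_0}\leq2^\kappa$.
By Lemma \ref{erdos large}, we can apply Proposition \ref{criterion} with $\mu=2^\kappa$.
This yields graphs $G=G_{A_0}$ and $H=G_{A_1}$ with the required chromatic numbers.

The projection to the first coordinate is a homomorphism from each of these graphs to $R_0$, so it remains to see that $R_0$ is triangle-free.
The vertices of a triangle have distinct first entries, so they can be listed as $w,w',w''$ with $w(0)<w'(0)<w''(0)$.
But then $w\to_0w'$ and $w\to_0w''$, so $w'(0)=w(1)=w''(0)$.
\end{proof}

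Theorem \ref{intro erdos} is the case $\kappa=\aleph_0$, by Fact \ref{erdos facts}\ref{erdos facts 1}.

\section{A connection with singular cardinals}\label{section ads}

Almost free families of sets provide a second source of systems.
Shelah used such families to show that the chromatic number is not compact \cite{She13}.
We work with the following principle of his (see \cite{CFM01}).

\begin{definition}
For a singular cardinal $\lambda$, $\ADS_\lambda$ states that there is a sequence $(C_\alpha\mid\alpha<\lambda^+)$ of unbounded subsets of $\lambda$ such that for every $\gamma<\lambda^+$, there is a function $g\colon\gamma\to\lambda$ for which the sets $C_\alpha\setminus g(\alpha)$ with $\alpha<\gamma$ are pairwise disjoint.
\end{definition}

By $\SCH$ we mean that $\lambda^{\cof(\lambda)}=\lambda^+$ for all singular $\lambda$ with $2^{\cof(\lambda)}<\lambda$.

\begin{fact}\label{ads facts}\
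\begin{enumerate}[label={\upshape(\arabic*)}]
\item\label{ads facts 1}
If $\lambda$ is singular and $\square^*_\lambda$ holds, then $\ADS_\lambda$ holds \cite[Section 4]{CFM01}.
\item\label{ads facts 2}
If $\lambda$ is the least counterexample to $\SCH$, then $\cof(\lambda)=\omega$ by Silver's theorem, and $\ADS_\lambda$ holds by results of Shelah \cite{She94} (see also \cite{CFM01,Eis10}).
\end{enumerate}
\end{fact}

\begin{theorem}\label{ads theorem}
Suppose that $\lambda$ is singular, $\ADS_\lambda$ holds and $\nu=\cof(\lambda)\leq\kappa\leq\lambda$.
Let $B\subseteq{}^\nu\kappa$ be an infinite narrow set of size at most $\lambda^+$.
Then there are graphs $G$ and $H$ with $\chi(G)=\chi(H)=|B|$ and $\chi(G\times H)\leq\kappa$.
\end{theorem}
\begin{proof}
Let $(C_\alpha\mid\alpha<\lambda^+)$ witness $\ADS_\lambda$.
For each $\alpha<\lambda^+$, fix a strictly increasing function $f_\alpha\colon\nu\to C_\alpha$ that is cofinal in $\lambda$.
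We obtain a system on $W=\lambda^+$ with its usual order by letting
\[
(\alpha,\beta)\in R_i\quad\text{if}\quad\alpha\neq\beta\text{ and }f_\alpha(j)=f_\beta(j)\text{ for some }j\text{ with }i\leq j<\nu.
\]
Since $\lambda^+$ is not measurable, it suffices by Proposition \ref{criterion} to show that $W$ is not $\lambda$-small.

We make two observations.
First, the map $\alpha\mapsto f_\alpha(i)$ is injective on every $R_i$-independent set.
Hence the domain of any partial $\lambda$-coloring of $R_i$ has size at most $\lambda$ and is therefore bounded in $\lambda^+$.
Second, for each $\gamma<\lambda^+$, fix $g_\gamma\colon\gamma\to\lambda$ as in the definition of $\ADS_\lambda$ and let
\[
X_{\gamma,i}=\{\alpha<\gamma\mid f_\alpha(i)\geq g_\gamma(\alpha)\}.
\]
These sets increase with $i$ and their union is $\gamma$.
Moreover $X_{\gamma,i}$ is $R_i$-independent, since $f_\alpha(j)\in C_\alpha\setminus g_\gamma(\alpha)$ for all $\alpha\in X_{\gamma,i}$ and $j\geq i$.

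Now let $D$ be a $\lambda$-predictor.
We construct a solution $S$ and ordinals $\gamma_i<\lambda^+$ by recursion on $i<\nu$.
In step $i$, use the first observation to choose $\gamma_i$ such that $\gamma_j<\gamma_i$ and $\dom(D(S\res(j+1)))\subseteq\gamma_i$ for all $j<i$.
Let
\[
\dom(S_i)=\bigcup_{j\leq i}X_{\gamma_j,i},
\]
and let $S_i(\alpha)$ be the least $j\leq i$ with $\alpha\in X_{\gamma_j,i}$.
This is a partial $\kappa$-coloring of $R_i$ by the second observation and since $\nu\leq\kappa$.

Let $\gamma=\sup_{i<\nu}\gamma_i<\lambda^+$.
Each $\alpha<\gamma$ is below some $\gamma_j$ and hence lies in $X_{\gamma_j,i}\subseteq\dom(S_i)$ for all sufficiently large $i\geq j$.
So $(\gamma,S)$ is admissible.
But $D$ does not catch it, since $\dom(D(S\res(i+1)))\subseteq\gamma_{i+1}\subseteq\gamma$ for all $i<\nu$.
\end{proof}

\begin{corollary}\label{weak square corollary}
Suppose that $\kappa$ is an infinite cardinal with $2^{<\kappa}=\kappa$ and $\square^*_\lambda$ holds for some $\lambda>2^\kappa$ with $\cof(\lambda)=\cof(\kappa)$.
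Then there are graphs $G$ and $H$ with $\chi(G)=\chi(H)=2^\kappa$ and $\chi(G\times H)\leq\kappa$.
In particular, if $\square^*_\lambda$ holds for all singular $\lambda$, then \eqref{gap one} implies $\GCH$.
\end{corollary}
\begin{proof}
Let $\nu=\cof(\kappa)$.
Fix an increasing sequence $(\eta_i\mid i<\nu)$ of ordinals cofinal in $\kappa$ and an injection $e\colon{}^{<\kappa}2\to\kappa$.
For $x\in{}^\kappa2$, let $r_x(i)=e(x\res\eta_i)$.
The map $x\mapsto r_x$ is injective, and $r_x\res i$ is determined by $x\res\eta_i$.
So its range is a narrow set of size $2^\kappa$.
The first claim now follows from Fact \ref{ads facts}\ref{ads facts 1} and Theorem \ref{ads theorem}.
If $\GCH$ fails, apply it to the least infinite $\kappa$ with $2^\kappa>\kappa^+$, which satisfies $2^{<\kappa}=\kappa$.
\end{proof}

When the continuum function is constant below $\cc$, there is an easier argument.
It is a direct application of the arc graph method of Poljak and R\"odl \cite{PR81} to Hajnal's graphs, and we include it only to complete the picture.

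\begin{proposition}\label{arc}
If $2^{<\cc}=\cc$, then there are two graphs of chromatic number $\cc$ whose product is countably chromatic.
\end{proposition}
\begin{proof}
By \cite{Haj85}, there are graphs $G$ and $H$ of chromatic number $\cc^+$ and a coloring $c$ of $G\times H$ with values in ${}^\omega2$.
Let $G'$ be the graph on the ordered pairs of adjacent vertices of $G$ that joins $(x,x')$ to each $(x',x'')$.
Define $H'$ from $H$ in the same way.

Since $G$ has a coloring with values in ${}^\cc2$, we have $\chi(G')\leq\cc$ by \eqref{first difference}.
Given a $\mu$-coloring of $G'$, we obtain a $2^\mu$-coloring of $G$ by sending $x$ to the set of colors of the pairs $(x,x')$.
Hence $\chi(G')=\cc$, and likewise $\chi(H')=\cc$.

Give the vertex $((x,x'),(y,y'))$ of $G'\times H'$ the color
\[
\bigl(d(c(x,y),c(x',y')),\ d(c(x,y'),c(x',y))\bigr).
\]
This uses countably many colors.
The ends of any edge can be named so that one is $((x,x'),(y,y'))$ and the other is $((x',x''),(y',y''))$ or $((x',x''),(y'',y))$.
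By \eqref{first difference}, their colors differ in the first entry in the former case and in the second entry in the latter.
\end{proof}

\begin{corollary}\label{summary}
Each of the following implies that there are two graphs of chromatic number $\cc$ whose product is countably chromatic.
\begin{enumerate}[label={\upshape(\alph*)}]
\item\label{summary a} There is an $\omega$-Erd\H{o}s cardinal.
\item\label{summary b} $\square^*_\lambda$ holds for some $\lambda>\cc$ of countable cofinality.
\item\label{summary c} $\SCH$ fails.
\item\label{summary d} $2^{<\cc}=\cc$.
\end{enumerate}
\end{corollary}
\begin{proof}
Case \ref{summary a} is Theorem \ref{intro erdos} and case \ref{summary d} is Proposition \ref{arc}.
In cases \ref{summary b} and \ref{summary c}, Fact \ref{ads facts} provides a cardinal $\lambda>\cc$ of countable cofinality such that $\ADS_\lambda$ holds.
Apply Theorem \ref{ads theorem} with $\kappa=\aleph_0$ and $B={}^\omega\omega$.
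\end{proof}

\section{Open questions}

The hypotheses in Corollary \ref{summary} are of quite different kinds.
This suggests that they might all be unnecessary.

\begin{question}\label{question continuum}
Does $\ZFC$ prove that there are two graphs of chromatic number $2^{\aleph_0}$ whose product is countably chromatic?
\end{question}

A model witnessing a negative answer would have to satisfy $\SCH$ and $2^{<\cc}>\cc$ and contain no $\omega$-Erd\H{o}s cardinal.
Moreover, weak square would have to fail in it at every cardinal of countable cofinality above $\cc$.

A narrow subset of ${}^\nu\kappa$ has size at most $2^\kappa$, so the graphs of Section \ref{section construction} cannot produce a gap of more than one exponential.
Even a positive answer to Question \ref{question continuum} would therefore leave the following undecided.

\begin{question}
Does $\ZFC$ prove that there are two graphs of chromatic number at least $\aleph_2$ whose product is countably chromatic?
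\end{question}

\end{document}
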